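\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraka}{\mathfrak{a}}

\title[Totally real Hilbert-Speiser fields via resolvents]{Totally real Hilbert-Speiser fields of type $C_{p}$ via Lagrange resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R33}
\keywords{Normal integral basis, Hilbert-Speiser field, Lagrange resolvent}

\begin{document}

\begin{abstract}
Greither and Johnston proved that a totally real number field in which a prime $p\geq5$ ramifies has a tame cyclic extension of degree $p$ with no normal integral basis, subject to a further hypothesis when $p=5$. We give a short proof based on a congruence for Lagrange resolvents. It uses neither locally free class groups nor McCulloh's theorem on realizable classes, and one construction covers all cases. It also shows that the further hypothesis is needed only to exclude $\Q(\sqrt5)$.
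\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $p$ be prime. A Galois extension $L/K$ has a \emph{normal integral basis} if the conjugates of some $\alpha\in\OO_L$ form a basis of $\OO_L$ over $\OO_K$. Only tame extensions can have one. We call $K$ \emph{Hilbert-Speiser of type $C_p$} if all its tame cyclic extensions of degree $p$ do.

By the Hilbert-Speiser Theorem, $\Q$ has this property for every $p$, and by \cite{grrs} every other number field fails it for some $p$. For fixed $p$, ramification of $p$ in $K$ is a known obstruction; see \cite{herreng} and \cite{ich07}, and see \cite{ich10} for CM fields. Our purpose is to give a simpler proof of the main result of this kind for totally real fields, \cite[Theorem 1.1]{gj}, which can be stated as follows.

\begin{theorem}[Greither-Johnston]\label{main}
Let $p\geq5$ be prime. Let $K$ be a totally real number field having a prime $\frakp$ above $p$ of absolute ramification index $e\geq2$. If
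\begin{enumerate}
\item $p\geq7$, or
\item $e\geq3$, or
\item $[K(\zeta_p):K]>2$,
\end{enumerate}
then some tame cyclic extension of $K$ of degree $p$ has no normal integral basis.
\end{theorem}

The proof in \cite{gj} starts from McCulloh's description of the realizable classes \cite{mcculloh}. It finds a non-trivial such class by means of two Milnor squares, auxiliary orders built separately in three cases, and a congruence for a generalized Bernoulli number. We know of no other proof of the full statement. Ferri and Greither \cite[\S6]{fg} recover the case $[K(\zeta_p):K]=2$, again from McCulloh's theorem, assuming the generalized Riemann hypothesis and up to finitely many exceptions.

We instead write down one tame extension and show that a normal integral basis for it would give a root of unity $\xi\neq1$ that is too close to $1$ at $\frakp$. Beyond Kummer theory and basic facts on ramification, we use only Dirichlet's theorem on primes in ray classes and Kronecker's theorem on roots of unity. The ideas taken from earlier work are listed in Section \ref{credits}.

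A few more lines settle the case that Theorem \ref{main} leaves out. We have not found the resulting statement in the literature.

\begin{theorem}\label{sharp}
Let $p\geq5$ be prime and let $K$ be a totally real Hilbert-Speiser field of type $C_p$ in which $p$ ramifies. Then $p=5$ and $K=\Q(\sqrt5)$.
\end{theorem}

\begin{remark}
The exception does occur, by \cite[Remark 1]{ich07}.
\end{remark}

\section{Resolvents}\label{resolvents}

Let $K$ be a number field and let $p\geq5$ be prime. Put $\zeta=\zeta_p$, $\lambda=1-\zeta$ and $E=K(\zeta)$. We identify $\Gal(E/K)$ with a subgroup $H$ of $\Delta=\F_p^{\times}$ by $\sigma_t(\zeta)=\zeta^t$. Subscripts such as $ts$ and $k/j$ are computed in $\Delta$. The set of integers
\[
I=\{\pm1,\pm2,\ldots,\pm\tfrac{p-1}{2}\}
\]
is a system of representatives for $\Delta$.

We need two facts about resolvents. The first is a congruence that holds for the values of any polynomial.

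\begin{lemma}\label{congruence}
Let $R$ be a ring of algebraic integers containing $\zeta$, and let $f\in R[z]$ satisfy $f(1)=1$. Then
\[
\prod_{k\in I}f(\zeta^k)^k=1\quad\text{in }(R/\lambda^{p-2}R)^{\times}.
\]
\end{lemma}

\begin{proof}
Put $T=z-1$ and $B=R[z]/(p,T^{p-2})$. The group $1+TB$ is killed by $p$, so its element $f(z^k)^k$ depends only on $k$ modulo $p$. Let $m$ be a primitive root modulo $p$. Then $F(z)=\prod_{k\in I}f(z^k)^k$ satisfies $F(z^m)^m=F(z)$ in $B$.

If $F\neq1$, write $F=1+dT^i+\cdots$ with $0\neq d\in R/pR$ and $1\leq i\leq p-3$. Comparing coefficients of $T^i$ gives $m^{i+1}d=d$, which is impossible because $m^{i+1}-1$ is prime to $p$. So $F=1$, and we substitute $z=\zeta$.
\end{proof}

The second is the classical factorization of the resolvents of a normal integral basis.

\begin{lemma}\label{kummer}
Let $a_s$ $(s\in\Delta)$ generate distinct prime ideals of $\OO_E$ not dividing $p$, with $\sigma_t(a_s)=a_{ts}$ for all $t\in H$. Put
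\[
b_k=\prod_{j=1}^{p-1}a_{k/j}^{\,j}\qquad(k\in\Delta),
\]
and suppose that $b_1$ is a $p$th power modulo $p^2\OO_E$. Then $E(b_1^{1/p})=LE$ for a tame cyclic extension $L/K$ of degree $p$. If $L/K$ has a normal integral basis, then there are $f\in\OO_L[z]$ and units $u_k\in\OO_E^{\times}$ with
\[
f(1)=1\quad\text{and}\quad f(\zeta^k)^p=b_ku_k^p\qquad(k\in\Delta).
\]
\end{lemma}

\begin{proof}
The exponent of $a_s$ in $b_k$ is congruent to $k/s$ modulo $p$, so $b_1\notin E^{\times p}$ and $b_k\in b_1^kE^{\times p}$. Let $\beta^p=b_1$ and $M=E(\beta)$, and define $g\in\Gal(M/E)$ by $g(\beta)=\zeta\beta$. Since $\sigma_t(b_1)=b_t$, every extension of $\sigma_t$ to $M$ sends $\beta$ into $\beta^tE$. It therefore preserves $M$ and commutes with $g$. As $H$ is cyclic of order prime to $p$, we get $\Gal(M/K)\simeq C_p\times H$. Thus $M=LE$, where $L/K$ is cyclic of degree $p$ with group generated by $g$.

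A unit $w\equiv1\pmod{p^2}$ of a $p$-adic field has the $p$th root $\exp(p^{-1}\log w)$. Hence the primes above $p$ split in $M/E$, and only the primes $(a_s)$ can ramify in $M/E$. If a prime $\frakq$ of $K$ ramifies in $L$, then all primes of $E$ above $\frakq$ ramify in $M$, because $p\nmid[E:K]$. So $\frakq\nmid p$, and $\frakq\OO_E$ is a product of distinct primes $(a_s)$. Therefore $L/K$ is tame, and its discriminant $\mathfrak{d}=\prod\frakq^{p-1}$ divides $a^{p-1}$ in $\OO_E$, where $a=\prod_sa_s$.

Let $\alpha$ generate a normal integral basis. Its trace generates the $g$-invariant part $\OO_K$ of $\OO_L$, so we may scale $\alpha$ to have trace $1$. Put
\[
f(z)=\sum_{i=0}^{p-1}g^{-i}(\alpha)z^i\quad\text{and}\quad r_k=f(\zeta^k).
\]
Then $f(1)=1$ and $g(r_k)=\zeta^kr_k$. Hence $r_k\in\beta^kE$, and so $r_k^p=b_ku_k^p$ with $u_k\in E$. Since $r_k$ is integral and no prime occurs in $b_k$ to a power $\geq p$, we have $u_k\in\OO_E$. By the formula for a circulant determinant, $\det(g^{i+j}(\alpha))=\pm f(1)\prod_{k\in\Delta}r_k$. As $\prod_kb_k=a^{p(p-1)/2}$, it follows that
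\[
\mathfrak{d}\OO_E=\Bigl(\prod_{k\in\Delta}r_k^2\Bigr)=\Bigl(a^{p-1}\prod_{k\in\Delta}u_k^2\Bigr).
\]
This ideal divides $a^{p-1}$, so each $u_k$ is a unit.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $K$ be totally real and Hilbert-Speiser of type $C_p$, where $p\geq5$, and let $\frakp$ be a prime above $p$ with ramification index $e\geq2$. We must show that $p=5$, $e=2$ and $H=\{\pm1\}$.

Choose any $y\in p\frakp^{-1}$ with $y\notin p\OO_K$, and put
\[
x=y/\lambda\quad\text{and}\quad\fraka=(x^2,\,y,\,\lambda^{p-2})\subseteq\OO_E.
\]
Since $e\geq2$, we have $y^2\in p\OO_K$, so $x$ is integral and lies in every prime of $E$ above $p$. The ideal $\fraka$ is $H$-stable and contains $p$. Thus $\OO_E/\fraka$ is an $\F_p$-algebra, and in it we may divide by integers prime to $p$.

The plan is to use Lemma \ref{kummer} to find a root of unity congruent to $1+\frac{3}{16}x$ modulo $\fraka$, and then to compare valuations.

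\subsection{The extension}

For any elements $w_s$ $(s\in\Delta)$ of an abelian group and any $k\in\Delta$, we have
\begin{equation}\label{half}
\prod_{j=1}^{p-1}\bigl(w_{k/j}^2/w_{2k/j}\bigr)^j=\Bigl(\prod_{p/2<j<p}w_{k/j}\Bigr)^p.
\end{equation}
Indeed, the exponent of $w_{k/j}$ on the left is $2j$ minus the least positive residue of $2j$ modulo $p$.

Put $c_s=1+y/(1-\zeta^s)$ for $s\in\Delta$. These elements of $\OO_E$ are prime to $p$, and $\sigma_t(c_s)=c_{ts}$. The unit $(1-\zeta^s)/\lambda$ is congruent to $s$ modulo $\lambda$, and $\lambda x\in\fraka$, so
\begin{equation}\label{cs}
c_s\equiv1+x/s\pmod{\fraka}.
\end{equation}

Dirichlet's theorem \cite[VII, (13.2)]{neukirch} says that the primes in any ray class of $E$ have positive density. Hence every class in $(\OO_E/p^2\OO_E)^{\times}$ contains generators of infinitely many prime ideals of absolute degree one. For $s$ in a set of representatives of $\Delta/H$, choose such generators $a_s$, lying over distinct rational primes, with
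\begin{equation}\label{as}
a_s\equiv c_s^2/c_{2s}\pmod{p^2},
\end{equation}
and put $a_{ts}=\sigma_t(a_s)$ for $t\in H$. Then \eqref{as} holds for all $s\in\Delta$. The $p-1$ primes $(a_s)$ are distinct, since a prime of degree one not dividing $p$ has trivial decomposition group in $E/K$.

By \eqref{as} and \eqref{half} with $w_s=c_s$, the element $b_1$ of Lemma \ref{kummer} is a $p$th power modulo $p^2$. That lemma gives a tame extension $L/K$, which by assumption has a normal integral basis. Let $f$ and $u_k$ be as in the lemma and put $r_k=f(\zeta^k)$.

\subsection{The root of unity}

\begin{lemma}\label{root}
There is a root of unity $\xi\in E$ with $\xi\equiv1+\frac{3}{16}x\pmod{\fraka}$.
\end{lemma}

\begin{proof}
Define
\[
\gamma_k=\prod_{p/2<j<p}a_{k/j},\qquad
\varepsilon_k=\frac{r_k^2}{r_{2k}\gamma_k},\qquad
\xi=\prod_{k\in I}\varepsilon_k^{\,k}.
\]
By \eqref{half} with $w_s=a_s$ we have $b_k^2/b_{2k}=\gamma_k^p$. Hence $\varepsilon_k^p=(u_k^2/u_{2k})^p$, and so $\varepsilon_k\in\OO_E^{\times}$. Since $K$ is totally real, $-1\in H$ and $\sigma_{-1}$ is complex conjugation under every complex embedding of $E$. Extending $\sigma_{-1}$ to $LE$ by the identity on $L$, we see that $\sigma_{-1}(\varepsilon_k)=\varepsilon_{-k}$, and so $\sigma_{-1}(\xi)=\xi^{-1}$. Thus $\xi$ is an algebraic integer whose conjugates all have absolute value $1$. By Kronecker's theorem it is a root of unity.

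We now compute in $\OO_{LE}/\fraka\OO_{LE}$, which contains $\OO_E/\fraka$ and in which $x^2=0$. Lemma \ref{congruence}, applied to $f(z)$ and to $f(z^2)$, gives
\[
\prod_{k\in I}r_k^k=\prod_{k\in I}r_{2k}^k=1.
\]
From \eqref{cs} and \eqref{as} we get $a_s=1+\frac{3}{2s}x$. Moreover,
\[
\sum_{p/2<j<p}j\equiv-\sum_{0<j<p/2}j=\frac{1-p^2}{8}\equiv\frac18\pmod p,
\]
so $\gamma_k=1+\frac{3}{16k}x$. Therefore
\[
\xi=\prod_{k\in I}\gamma_k^{-k}=\bigl(1-\tfrac{3}{16}x\bigr)^{p-1}=1+\tfrac{3}{16}x.\qedhere
\]
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{sharp}}

Let $v$ be a valuation of $E$ above $\frakp$, normalized by $v(p)=1$.

\begin{proof}[Proof of Theorem \ref{main}]
We have $v(x)=1-\frac1e-\frac1{p-1}>0$, and each of the three generators of $\fraka$ has valuation greater than $v(x)$. So $x\notin\fraka$, and Lemma \ref{root} gives $v(\xi-1)=v(x)$. As this is positive and finite, $\xi$ has order $p^n$ for some $n\geq1$, and
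\[
\frac14\leq1-\frac1e-\frac1{p-1}=v(\xi-1)=\frac{1}{p^{n-1}(p-1)}\leq\frac14.
\]
Hence $p=5$, $e=2$ and $n=1$.

Now let $t\in H$. Since $n=1$ we have $\sigma_t(\xi)=\xi^t$, while $\sigma_t(x)=c_t-1\equiv x/t$ by \eqref{cs}. Lemma \ref{root} therefore gives
\[
1+\tfrac{3}{16t}x\equiv\sigma_t(\xi)=\xi^t\equiv1+\tfrac{3t}{16}x\pmod{\fraka}.
\]
Since $x\notin\fraka$, this forces $t^2=1$. Thus $H=\{\pm1\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have just shown that $p=5$, $e=2$, $[E:K]=2$, and that $\xi$ has order $5$ for every choice of $y$. Suppose that a valuation $v'$ of $E$, with $v'(5)=1$, lies above a prime of $K$ other than $\frakp$. Then $v'(y)\geq1$, so $x$ and all elements of $\fraka$ have $v'\geq\frac34$. By Lemma \ref{root} this contradicts $v'(\xi-1)=\frac14$. Hence $5\OO_K=\frakp^2$, and $y$ can be any element of $\frakp\setminus\frakp^2$.

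Multiplying the congruence of Lemma \ref{root} by $16\lambda$ gives
\[
v\bigl(3y-16\lambda(\xi-1)\bigr)>\tfrac12,
\]
so $\xi$ determines $y$ modulo $\frakp^2$. There are only four possible $\xi$, so $\frakp/\frakp^2$ has at most four non-zero elements. Thus $\frakp$ has degree one and $[K:\Q]=2$. Then $[E:\Q]=4$, so $E=\Q(\zeta_5)$ and $K=\Q(\sqrt5)$.
\end{proof}

\section{Acknowledgments}\label{credits}

The obstruction used here was found by Greither and Johnston \cite{gj}. Locally at $\frakp$, our $x$ is a unit multiple of their element $\lambda^{p-2}/\pi$. The product with exponents $k$ takes the place of their passage to the $\omega^{-1}$-part, where they too reduce units to roots of unity, and the sum $\frac18$ takes the place of their Bernoulli number.

Lemma \ref{kummer} is of a classical kind, going back to Hilbert's Zahlbericht. Much more general results on the resolvents of tame extensions are in \cite{mcculloh} and \cite{gomez}. Identity \eqref{half} is the familiar formula for $(2-\sigma_2)\theta$, where $\theta$ is the Stickelberger element, and $r_k^2/r_{2k}$ is the analogue of a Jacobi sum. Lemma \ref{congruence} is a form of the standard eigenspace computation for the local units of $\Q(\zeta_p)$. The use of complex conjugation on resolvents to rule out normal integral bases is due to Brinkhuis \cite{brinkhuis}.

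\begin{thebibliography}{GRRS99}

\bibitem[Bri87]{brinkhuis}
J.~Brinkhuis, \emph{Normal integral bases and complex conjugation}, J. Reine Angew. Math. \textbf{375/376} (1987), 157--166.

\bibitem[FG18]{fg}
F.~Ferri and C.~Greither, \emph{Tame Galois module structure revisited}, arXiv:1805.12588.

\bibitem[GA94]{gomez}
E.~J. G\'omez Ayala, \emph{Bases normales d'entiers dans les extensions de Kummer de degr\'e premier}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), no.~1, 95--116.

\bibitem[GJ09]{gj}
C.~Greither and H.~Johnston, \emph{On totally real Hilbert-Speiser fields of type $C_p$}, Acta Arith. \textbf{138} (2009), 329--336; arXiv:0806.0258.

\bibitem[GRRS99]{grrs}
C.~Greither, D.~R. Replogle, K.~Rubin, and A.~Srivastav, \emph{Swan modules and Hilbert-Speiser number fields}, J. Number Theory \textbf{79} (1999), no.~1, 164--173.

\bibitem[Her05]{herreng}
T.~Herreng, \emph{Sur les corps de Hilbert-Speiser}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), no.~3, 767--778.

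\bibitem[Ich07]{ich07}
H.~Ichimura, \emph{Note on Hilbert-Speiser number fields at a prime $p$}, Yokohama Math. J. \textbf{54} (2007), no.~1, 45--53.

\bibitem[Ich10]{ich10}
H.~Ichimura, \emph{Hilbert-Speiser number fields and the complex conjugation}, J. Math. Soc. Japan \textbf{62} (2010), no.~1, 83--94.

\bibitem[McC83]{mcculloh}
L.~R. McCulloh, \emph{Galois module structure of elementary abelian extensions}, J. Algebra \textbf{82} (1983), no.~1, 102--134.

\bibitem[Neu99]{neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren der mathematischen Wissenschaften, vol.~322, Springer-Verlag, Berlin, 1999.

\end{thebibliography}

\end{document}
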